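\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={144mm,220mm},centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mg}[1]{\lvert #1 \rvert}
\newcommand{\nm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}

\title{Magnitude and random cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Leinster proved that a compact subset of $\ell_1^N$ or $\ell_2^N$ has
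magnitude dimension at most $N$, with equality when it has positive measure.
We give a short, self-contained proof that treats both spaces at once.  It
rests on the observation that magnitude is at most the expected number of
pieces left by a suitable random choice of cuts.  The argument shows more: up
to constant factors, the magnitude of a set is the number of unit lattice
cubes that it meets.  In particular, magnitude dimension equals upper
Minkowski dimension in both spaces.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

There are several ways to count the points of a space at a given resolution.
The most naive is to lay down a grid and count the occupied boxes.  Another is
magnitude, which is obtained by inverting the matrix $(e^{-d(a,b)})$ and
adding up the entries.  The second count is much less transparent than the
first, since it involves cancellation between terms of both signs.

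Nevertheless, magnitude detects dimension.  Let $A$ be a compact subset of
$\ell_1^N$ or $\ell_2^N$.  Leinster~\cite[Theorem~3.5.8]{Lei} showed that the
magnitude $\mg{tA}$ of the dilate $tA$ has growth exponent at most $N$ as
$t \to \infty$, and exactly $N$ if $A$ has positive Lebesgue measure.  The
difficulty lies in the upper bound, where the cancellation has to be
controlled.

Here we control it by tossing coins.  Take a finite subset of $\R^N$, and list
the ways in which a hyperplane can cut it in two.  Decide independently
whether to make each cut.  The probabilities can be set so that $a$ and $b$
stay together with probability $e^{-d(a,b)}$.  The similarity matrix is then
visibly positive definite, and the inequality $2x - x^2 \leq 1$ shows that
\begin{center}
\textit{magnitude is at most the expected number of pieces}
\end{center}
(Section~\ref{sec:fin}).  The points in any one unit cube fall, on average,
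into at most $e^N$ pieces.  So magnitude is at most $e^N$ times the number of
occupied cubes.

A lower bound of the same order comes from choosing one point in each occupied
cube (Section~\ref{sec:cpt}).  Leinster's theorem follows by counting cubes
(Theorem~\ref{thm:main}).  We also obtain his lower bound on magnitude in
terms of volume, with the same constant (Corollary~\ref{cor:vol}), and the
equality of magnitude dimension with upper Minkowski dimension
(Corollary~\ref{cor:mink}).

No result about magnitude is assumed.  The probability space is finite, and
the only analysis needed is elementary integration.

\paragraph*{Related work}
The proof of the upper bound in~\cite{Lei} has two separate cases.  For
$\ell_1^N$, it computes the magnitude of finite subsets of the line, then of
intervals, then of cuboids.  For $\ell_2^N$, it uses the explicit Fourier
transform of $e^{-\nm{x}_2}$, Fourier inversion, and comparison with a
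Schwartz function.  The Fourier method was developed further by
Meckes~\cite{MecPD,MecCap}, Barcel\'o and Carbery~\cite{BC}, and Leinster and
Meckes~\cite{LMsurvey}.  A second route, due to Meckes~\cite{MecIV,MecHT},
avoids the Fourier transform.  It combines a formula for the magnitude of
convex bodies in $\ell_1^n$ \cite[Theorem~4.6]{LMsurvey} with approximate
embeddings into $\ell_1^n$ and the lower semicontinuity of magnitude.
Proposition~\ref{propn:cuts} and Lemma~\ref{lemma:width} below take the place
of all these tools.

The closest argument to ours in the literature on magnitude is that of
Pendyala~\cite[Theorems~3.1 and~5.1]{Pen}.  He bounds magnitude by the
exponential of maximal energy.  Then, to prove continuity at finite sets, he
represents the norm by half-spaces and factorizes a Fock space according to
the half-spaces that split small clusters.  Our bound also has one exponential
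term for each cluster, but it applies to arbitrary covers, and this is what
yields polynomial growth.

Decompositions of metrics into cuts are classical~\cite{DL}.  It is also well
known that $e^{-d(a,b)}$ is the probability that two points share a cell of a
random partition.  This is a basic property of Poisson hyperplane
tessellations~\cite{SW}, of which our construction is a finite version, and it
underlies random feature methods in machine learning~\cite{RR,BLGRT,OT}.  The
step that we believe to be new is the use of such a partition to bound
magnitude.  Our lower bound is not new in idea: it is a shortened form of the
lattice argument sketched in~\cite[Section~3.5]{Lei}, which in turn follows
Willerton's bulk approximation~\cite{Wil}.

For Euclidean space, Corollary~\ref{cor:mink} is due to
Meckes~\cite[Corollary~7.4]{MecCap}, whose proof uses a deep comparison
theorem for capacities.  We have not seen it stated for general compact
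subsets of $\ell_1^N$.

\paragraph*{Notation}
The space $\ell_p^N$ is $\R^N$ with the $p$-norm.  We take $N \geq 1$, the
case $N = 0$ being trivial.  The standard basis is $e_1, \ldots, e_N$, the
standard inner product is $\ip{\cdot}{\cdot}$, and $\Vol$ is Lebesgue measure.
A finite set $F$ has $\#F$ elements.  For $v \in \R^F$ and $C \subseteq F$, we
put $v(C) = \sum_{a \in C} v(a)$, and $v^*$ is the transpose of $v$.

\section{Finite metric spaces}
\label{sec:fin}

This section contains the heart of the proof.  After recalling the
definitions, we bound the magnitude of any finite space whose metric is a sum
of cuts.  We then check that finite subsets of $\ell_1^N$ and $\ell_2^N$ are
of this kind.

\subsection{Background on magnitude}

The \demph{similarity matrix} of a finite metric space $F$ is
$\zeta = (e^{-d(a,b)})_{a,b \in F}$.  Call $F$ \demph{positive definite} if
$v^*\zeta v > 0$ for every nonzero $v \in \R^F$.  Then exactly one vector $w$
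satisfies $\zeta w = (1, \ldots, 1)^*$.  This is the \demph{weighting} on $F$,
and the \demph{magnitude} of $F$ is $\mg{F} = w(F)$.

We need one standard fact, a variant of~\cite[Proposition~2.4.3]{Lei}.

\begin{lemma} \label{lemma:square}
Let $F$ be a positive definite finite metric space.  Then
$\mg{F} \geq 2v(F) - v^*\zeta v$ for all $v \in \R^F$, with equality when $v$
is the weighting.
\end{lemma}

\begin{proof}
The weighting $w$ satisfies $v^*\zeta w = v(F)$ and $w^*\zeta w = \mg{F}$.
Hence
\[
\mg{F} - 2v(F) + v^*\zeta v = (v - w)^*\zeta(v - w) \geq 0. \qedhere
\]
\end{proof}

\subsection{Random cuts}

A \demph{cut} of a finite set $F$ is a nonempty proper subset $S$.  It
\demph{splits} a set $D \subseteq F$ if both $D \cap S$ and $D \setminus S$
are nonempty.

\begin{defn}
Let $F$ be a finite metric space, and let $\lambda$ assign a real number
$\lambda(S) \geq 0$ to each cut $S$ of $F$.  The \demph{width} of
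$D \subseteq F$ is
\[
W(D) = \sum_{S \text{ splits } D} \lambda(S).
\]
We call $\lambda$ a \demph{cut decomposition} of $F$ if
$W(\{a,b\}) = d(a,b)$ for all $a, b \in F$.
\end{defn}

\begin{propn} \label{propn:cuts}
Let $F$ be a finite metric space with a cut decomposition.  Then $F$ is
positive definite, and whenever $F = D_1 \cup \cdots \cup D_m$,
\[
\mg{F} \leq \sum_{j=1}^m e^{W(D_j)}.
\]
\end{propn}

\begin{proof}
Select each cut $S$ independently with probability $1 - e^{-\lambda(S)}$.
Write $a \sim b$ if $a$ and $b$ belong to exactly the same selected cuts, and
call the equivalence classes \emph{pieces}.  Then
\[
\Prob(a \sim b) = \prod_{S \text{ splits } \{a,b\}} e^{-\lambda(S)}
= e^{-d(a,b)}.
\]
So for every $v \in \R^F$,
\begin{equation} \label{eq:squares}
v^*\zeta v = \sum_{a,b \in F} v(a)v(b)\,\Prob(a \sim b)
= \E \sum_{\text{pieces } C} v(C)^2.
\end{equation}
With positive probability, every cut with $\lambda(S) > 0$ is selected.  All
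the pieces are then singletons, because distinct points are a positive
distance apart.  Hence \eqref{eq:squares} is positive when $v \neq 0$, and $F$
is positive definite.

Let $w$ be the weighting on $F$.  By Lemma~\ref{lemma:square},
equation~\eqref{eq:squares} and the inequality $2x - x^2 \leq 1$,
\begin{equation} \label{eq:pieces}
\mg{F} = \E \sum_{\text{pieces } C} \bigl( 2w(C) - w(C)^2 \bigr)
\leq \E(\text{number of pieces}).
\end{equation}

It remains to count the pieces.  Let $n_j$ be the number of selected cuts that
split $D_j$.  The other selected cuts do not distinguish between points of
$D_j$, so at most $2^{n_j}$ pieces meet $D_j$.  By independence and the
inequality $2 - e^{-x} \leq e^x$,
\[
\E\, 2^{n_j} = \prod_{S \text{ splits } D_j} \bigl( 2 - e^{-\lambda(S)} \bigr)
\leq e^{W(D_j)}.
\]
Every piece meets some $D_j$, so summing over $j$ completes the proof.
\end{proof}

\begin{example} \label{eg:two}
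Two points $a$ and $b$ at distance $d$ have a cut decomposition with
$\lambda(\{a\}) = d$ and $\lambda(\{b\}) = 0$.  The magnitude is
$2/(1 + e^{-d})$, and the expected number of pieces is $2 - e^{-d}$.  Both
increase from $1$ to $2$ as $d$ runs from $0$ to $\infty$.
\end{example}

\subsection{Subsets of normed spaces}

The only property of the $1$-norm and the $2$-norm that we use is the
following.

\begin{defn}
A norm $\nm{\cdot}$ on $\R^N$ is a \demph{Crofton norm} if there is a finite
positive Borel measure $\rho$ on the Euclidean unit sphere such that for all
$x \in \R^N$,
\[
\nm{x} = \int \lvert \ip{x}{u} \rvert \, d\rho(u).
\]
\end{defn}

\begin{examples} \label{egs:norms}
\begin{enumerate}
\item The $1$-norm is Crofton: put a unit mass at each of $e_1, \ldots, e_N$.
\item The $2$-norm is Crofton.  Indeed, if $\rho$ is the uniform measure on
the sphere then the integral is orthogonally invariant, positively homogeneous
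and not identically zero.  It is therefore a positive multiple of $\nm{x}_2$,
and we may rescale $\rho$.
\end{enumerate}
\end{examples}

For any norm on $\R^N$, write $\sigma = \nm{e_1} + \cdots + \nm{e_N}$.  In
$\ell_p^N$, we have $\sigma = N$.  A \demph{$\delta$-cube} is a set of the
form $\delta z + [0,\delta)^N$, where $z \in \Z^N$ and $\delta > 0$.

\begin{lemma} \label{lemma:width}
Let $\R^N$ have a Crofton norm, and let $F \subseteq \R^N$ be finite.  Then
$F$ has a cut decomposition such that $W(F \cap Q) \leq \sigma\delta$ for
every $\delta$-cube $Q$.
\end{lemma}

\begin{proof}
For a unit vector $u$ and $s \in \R$, put
$F_{u,s} = \{ a \in F : \ip{a}{u} > s \}$.  Given a cut $S$, the numbers $s$
with $F_{u,s} = S$ form an interval, possibly empty, of length
\[
\lambda_u(S) = \max\Bigl\{ 0,\ \min_{a \in S} \ip{a}{u}
 - \max_{b \in F \setminus S} \ip{b}{u} \Bigr\}.
\]
This is continuous in $u$, so we may define
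$\lambda(S) = \int \lambda_u(S) \, d\rho(u)$.

Let $D \subseteq F$ be nonempty.  The set $F_{u,s}$ is a cut splitting $D$
precisely when $\min_{b \in D} \ip{b}{u} \leq s < \max_{a \in D} \ip{a}{u}$.
The length of this interval is therefore the sum of $\lambda_u(S)$ over the
cuts $S$ that split $D$.  Integrating over $u$,
\[
W(D) = \int \max_{a,b \in D} \ip{a - b}{u} \, d\rho(u).
\]
In particular, $W(\{a,b\}) = \nm{a - b}$.  If $D$ lies in a $\delta$-cube then
the integrand is at most $\delta \sum_r \lvert \ip{e_r}{u} \rvert$, whose
integral is $\sigma\delta$.
\end{proof}

\section{Compact metric spaces}
\label{sec:cpt}

The estimates above do not depend on the number of points, so they pass at
once to compact sets.  We combine them with a matching lower bound and read
off the dimension.

\subsection{Background on magnitude dimension}

We follow the definitions of~\cite[Section~3]{Lei}.  An arbitrary metric space
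is called \demph{positive definite} when all its finite subspaces are.  If $A$
is compact and positive definite, its \demph{magnitude}
$\mg{A} \in [0,\infty]$ is the supremum of $\mg{F}$ over finite
$F \subseteq A$.  For finite $A$ this agrees with the earlier definition, as
one sees by applying Lemma~\ref{lemma:square} to the weighting on $F$ extended
by zero.

For $t > 0$, the space $tA$ is $A$ with all distances multiplied by $t$.  When
$A$ lies in a normed space, $tA$ is isometric to $\{ta : a \in A\}$, and we
identify the two.  If every $tA$ is positive definite, the \demph{magnitude
dimension} of $A$ is
\[
\dim A = \inf \{ \nu \in \R : \mg{tA} = O(t^\nu) \text{ as } t \to \infty \}.
\]

\subsection{Counting cubes}

For compact $A \subseteq \R^N$, let $M_\delta(A)$ be the number of
$\delta$-cubes that meet $A$.  These cubes cover $A$, so
$\delta^N M_\delta(A) \geq \Vol(A)$.

\begin{thm} \label{thm:upper}
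With any Crofton norm, $\R^N$ is positive definite, and for all compact
$A \subseteq \R^N$ and $\delta > 0$,
\[
\mg{A} \leq e^{\sigma\delta} M_\delta(A).
\]
\end{thm}

\begin{proof}
Positive definiteness follows from Lemma~\ref{lemma:width} and
Proposition~\ref{propn:cuts}.  Any finite $F \subseteq A$ is the union of the
sets $F \cap Q$, where $Q$ runs over the $\delta$-cubes meeting $A$.  The same
two results therefore give $\mg{F} \leq e^{\sigma\delta} M_\delta(A)$.
\end{proof}

For the opposite inequality, positive definiteness is all that is required.
Write $B$ for the unit ball of the norm and $I = \int_{\R^N} e^{-\nm{x}}\,dx$.
Since $e^{-\nm{x}} = \int_{\nm{x}}^\infty e^{-r} \, dr$, Fubini's theorem
gives
\[
I = \int_0^\infty e^{-r} \Vol(rB) \, dr = N! \Vol(B).
\]

\begin{thm} \label{thm:lower}
Let $\R^N$ have a norm that makes it positive definite.  Then for all compact
$A \subseteq \R^N$ and $\delta > 0$,
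\[
\mg{A} \geq e^{-\sigma\delta} \delta^N M_\delta(A) / I.
\]
\end{thm}

\begin{proof}
Form $F$ by choosing one point of $A$ from each $\delta$-cube that meets $A$,
and let $Q_b$ be the cube containing $b \in F$.  If $x \in Q_b$ then
$\nm{x - b} \leq \sigma\delta$, so
$e^{-\nm{a - b}} \leq e^{\sigma\delta} e^{-\nm{a - x}}$ for all $a \in F$.
Average over $x \in Q_b$ and sum over $b$.  As the cubes are disjoint,
\[
\sum_{b \in F} e^{-\nm{a - b}}
\leq e^{\sigma\delta} \delta^{-N} \sum_{b \in F} \int_{Q_b} e^{-\nm{a - x}} \, dx
\leq e^{\sigma\delta} \delta^{-N} I.
\]
Call the right-hand side $R$, so that every row of $\zeta$ has sum at most
$R$.  Lemma~\ref{lemma:square}, applied to the constant vector $1/R$, gives
$\mg{A} \geq \mg{F} \geq 2\,\#F/R - \#F/R = M_\delta(A)/R$.
\end{proof}

Using $\delta^N M_\delta(A) \geq \Vol(A)$ and letting $\delta \to 0$, we
recover \cite[Theorem~3.5.6]{Lei}.

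\begin{cor} \label{cor:vol}
Under the same hypotheses, $\mg{A} \geq \Vol(A)/(N!\Vol(B))$. \qed
\end{cor}

\subsection{Dimension}

Fix a Crofton norm and a compact set $A \subseteq \R^N$.  Apply
Theorems~\ref{thm:upper} and~\ref{thm:lower} to $tA$ with $\delta = 1$.  Since
$M_1(tA) = M_{1/t}(A)$, we find that for all $t > 0$,
\begin{equation} \label{eq:both}
e^{-\sigma} I^{-1} M_{1/t}(A) \leq \mg{tA} \leq e^{\sigma} M_{1/t}(A).
\end{equation}

\begin{thm}[Leinster] \label{thm:main}
Let $A$ be a compact subset of $\ell_1^N$ or $\ell_2^N$, or more generally of
$\R^N$ with a Crofton norm.  Then for every $t > 0$, the space $tA$ is
positive definite and has finite magnitude.  Moreover, $\dim A \leq N$, and
$\dim A = N$ if $\Vol(A) > 0$.
\end{thm}

\begin{proof}
Both norms are Crofton by Examples~\ref{egs:norms}, and Theorem~\ref{thm:upper}
gives the first assertion.  Choose $L$ such that $A \subseteq [-L,L]^N$.  Then
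\[
t^N \Vol(A) \leq M_{1/t}(A) \leq (2Lt + 2)^N.
\]
So by~\eqref{eq:both}, $\mg{tA} = O(t^N)$ as $t \to \infty$, and if
$\Vol(A) > 0$ then $\mg{tA}$ is not $O(t^\nu)$ for any $\nu < N$.
\end{proof}

The inequalities~\eqref{eq:both} determine the dimension of sets of measure
zero as well.  The \demph{upper} and \demph{lower Minkowski dimensions} of a
nonempty compact set $A$ are the upper and lower limits of
$\log M_{1/t}(A)/\log t$ as $t \to \infty$ (see~\cite{Fal}).  Taking
logarithms in~\eqref{eq:both} gives the following.

\begin{cor} \label{cor:mink}
Let $A$ be a nonempty compact subset of $\R^N$ with a Crofton norm.  As
$t \to \infty$, the upper and lower limits of $\log \mg{tA}/\log t$ are the
upper and lower Minkowski dimensions of $A$.  In particular, $\dim A$ is the
upper Minkowski dimension. \qed
\end{cor}

It is a classical fact that a norm on $\R^N$ is Crofton if and only if the
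induced metric is positive definite; see \cite[Section~1 and
Proposition~2.2]{MecHT}.  This was not used above.  It shows that
Theorem~\ref{thm:main} and Corollary~\ref{cor:mink} hold in every
finite-dimensional positive definite normed space, including $\ell_p^N$ for
$1 \leq p \leq 2$.

The method has two limits.  First, Lemma~\ref{lemma:width} depends on the
dimension being finite, and some such hypothesis is necessary: there are
compact subsets of $\ell_1$ with infinite magnitude~\cite{LMext}.  Second,
inequality~\eqref{eq:pieces} is already strict in Example~\ref{eg:two}, and
our upper bound has only the correct order of growth.  It does not give the
later and finer result that $\mg{tA}/t^N$ converges to $\Vol(A)/(N!\Vol(B))$,
for which see \cite{BC} and \cite[Theorem~4.14]{LMsurvey}.

\end{document}
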